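\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Grope cobordism and the doubling of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conant and Teichner that the Kontsevich
integral, graded by the grope degree, is a complete rational invariant of knots
up to grope cobordism of a given class. The integral is computed on the grope
itself, one surface stage at a time, by doubling the cores of the bands. A
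dimension count then reduces the classification to the usual theory of finite
type invariants. The argument needs neither the Aarhus integral, nor a calculus
of claspers with loops, nor the topological IHX relation.
\end{abstract}
\maketitle

\section{Introduction}

Conant and Teichner \cite{ct1} call two knots in 3-space {\em grope cobordant of
class $k$} if they cobound an embedded grope of class at least $k$. A grope is a
tower of surfaces, each glued to a basis curve of an earlier one. It is the
geometric form of an iterated commutator, and its class is the length of that
commutator.

Let $\K$ be the monoid of oriented knot types under connected sum, and let
$\K/G_k$ be the abelian group of its grope cobordism classes of class $k$. The
{\em grope degree} of a connected uni-trivalent graph is half its number of
vertices plus its first Betti number. Let $\B^g_{<k}$ be the abelian group
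generated by the connected, vertex-oriented uni-trivalent graphs which have a
univalent vertex and grope degree strictly between $1$ and $k$, modulo AS and
IHX. The logarithm of the Kontsevich integral gives an additive map
$Z^g_{<k}:\K\to\B^g_{<k}\otimes\Q$, recalled in Section~\ref{sec:Z}. Our purpose
is to give a simple proof of the main result of \cite{ct2}.

\begin{theorem}[Conant--Teichner]\label{main}
For every $k\geq2$, the map $Z^g_{<k}$ descends to an isomorphism
$$
\K/G_k\otimes\Q\ \cong\ \B^g_{<k}\otimes\Q .
$$
\end{theorem}

The proof in \cite{ct2} has three main steps. Gropes are converted into claspers
and refined into simple claspers with loops, following \cite{ct1}. A surgery map
from diagrams to knots is shown to be well defined, which takes a clasper calculus
modulo higher grope degree and a topological IHX relation. Finally the Aarhus
integral \cite{aa} is used to show that the Kontsevich integral respects the loop
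filtration, a discovery of Garoufalidis and Rozansky \cite{gr}. The extension to
string links by Conant, Schneiderman and Teichner \cite{cst} proves the IHX
relation with gropes, but still passes through claspers and the Aarhus integral.

We avoid all three steps. The grope degree of a connected graph is one more than
its number of trivalent vertices, so it is enough to count vertices. Now the
boundary of a surface runs along each of its bands twice, in opposite directions.
A leg of a diagram on the core of a band therefore turns into a {\em difference}
of two legs on the boundary, and by the STU relation such a difference has an
extra trivalent vertex. Induction over the stages shows that a grope cobordism of
class $k$ only changes terms of grope degree $\geq k$
(Proposition~\ref{invariance}). The same computation, read in lowest degree,
realizes each graph by a grope (Proposition~\ref{realization}). After that, no
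relation between diagrams has to be realized geometrically, because a dimension
count finishes the proof.

Besides standard properties of the Kontsevich integral, we rely on the
Goussarov--Habiro theorem about finite type invariants, stated as
Theorem~\ref{GH}. It makes no reference to loops or to the grope degree, and it
underlies the proof in \cite{ct2} as well. We prove only the rational statement
above; the integral surgery map of \cite{ct2} is not recovered.

Several of our tools have a history. Computing an invariant by doubling the bands
of a Seifert surface is a known technique. We follow Habiro's version for bottom
tangles \cite[Thm.~9.9]{h2}, which was used by Suzuki \cite{s}; compare also
Bar-Natan and van der Veen \cite{bv} and, for the Kontsevich integral of bottom
tangles, Habiro and Massuyeau \cite{hm}. Alternating sums over moves which
trivialize parts of a grope appear in Conant's thesis \cite{c}. The knots of
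Proposition~\ref{realization} are modeled on the graph surgeries of
\cite{h1,ct1}. What we add is the vertex count of Section~\ref{sec:count} and the
deduction of Theorem~\ref{main} from it.

\tableofcontents

\section{Gropes, diagrams and bands}

\subsection{Basic notions}

A grope of class $1$ is a circle. Any other grope consists of a compact connected
oriented surface $S$ of genus $h\geq1$ with one boundary circle, the {\em bottom
stage}, and of gropes $A_j,B_j$ glued by their boundaries to the curves $a_j,b_j$
of a symplectic basis of $S$. Its class is
$$
\min_{1\leq j\leq h}\big(c(A_j)+c(B_j)\big),
$$
where $c$ denotes the class. In an embedded grope each stage leaves the previous
one in a normal direction. If $A_j$ and $B_j$ both have class $\geq 2$, they lie
on opposite sides of $S$, since $a_j$ meets $b_j$. A {\em grope cobordism} is an
embedding into $S^3$ of a grope with an open disk removed from its bottom stage.
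Grope cobordism of class $k$ is an equivalence relation compatible with connected
sum \cite{ct1}, and $G_k$ denotes the class of the unknot $U$.

Let $J_k\subset\Z[\K]$ be the $k$-th term of the Vassiliev filtration, spanned by
the alternating sums over $k$ crossing changes. It is an ideal for connected sum.
Any difference of knots lies in $J_1$, and $J_1^k\subset J_k$.

\begin{theorem}[Goussarov, Habiro]\label{GH}
If $K_0-K_1\in J_k$, then $K_0$ and $K_1$ are grope cobordant of class $k$.
\end{theorem}

The theorem of \cite{g2} and \cite[Thm.~1.1]{h1} says that such knots are related
by $C_k$-moves, and a $C_k$-move sweeps out a grope of class $k$, even a capped
one. In the language of gropes the result is \cite[Thm.~2]{ct1}. It also explains
why $\K/G_k$ is a group: it is a quotient of Goussarov's group \cite{g1} of knots
modulo $J_k$.

\subsection{Feynman diagrams}

From now on diagrams have rational coefficients. For a compact oriented
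$1$-manifold $X$, let $\A(X)$ be the space of Feynman diagrams on $X$ modulo AS,
IHX and STU, completed by degree. A diagram $D$ is a vertex-oriented
uni-trivalent graph whose univalent vertices, the {\em legs}, lie on $X$. Each
component is required to have a leg. Write $t(D)$ for the number of trivalent
vertices, legs not included, and $v(D)$ for the Vassiliev degree, which is half
the number of all vertices. Put
$$
F_n:=\text{the closed span of the diagrams with } t\geq n .
$$
Gluing diagrams adds their values of $t$. By STU, interchanging two neighboring
legs changes $D$ by a diagram with one more trivalent vertex. Hence
\begin{equation}\label{slide}
\text{\em moving a leg along its component of $X$ changes $D$ by an element of }
F_{t(D)+1}.
\end{equation}

Let $\B$ be the analogous space of graphs without $X$, modulo AS and IHX. It is
graded by both $v$ and $t$. A connected graph with $u$ legs has first Betti number
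$\ell=(t-u)/2+1$, so its grope degree is
\begin{equation}\label{degree}
g=v+\ell=t+1 .
\end{equation}
The only connected graphs with a leg and $v=1$ are the strut, for which $g=1$, and
a loop with one leg, which vanishes by AS. Thus $\B^g_{<k}\otimes\Q$ is the
subspace of $\B$ spanned by the connected graphs with $v\geq2$ and $g<k$.

Averaging over all ways to put the legs on a circle is an isomorphism
$\chi:\B\to\A(S^1)$ of graded coalgebras \cite{bn}. Let $\sigma$ be its inverse.

\begin{lemma}\label{pbw}
Let $\widetilde D$ be a diagram on $S^1$ with underlying graph $D$. Then
$\sigma(\widetilde D)-D$ is a combination of graphs with Vassiliev degree $v(D)$
and more than $t(D)$ trivalent vertices. In particular $\sigma$ preserves the
filtration $F$.
\end{lemma}

\begin{proof}
By \eqref{slide}, $\widetilde D-\chi(D)$ is a combination of diagrams with the
same $v$ and larger $t$. Apply $\sigma$ and use downward induction on $t$, which
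is bounded by $2v$.
\end{proof}

\subsection{The Kontsevich integral}\label{sec:Z}

Let $Z$ be the Kontsevich integral of framed oriented tangles with parenthesized
endpoints, defined with an even rational associator \cite{lm1,lm2} and extended
linearly. We fix parenthesizations, use the induced ones after deleting or
doubling a component, and omit them from the notation. The following properties
are standard. For (Z1)--(Z3) see \cite{lm1,lm2}, and for (Z4) and (Z5) see
\cite{k,bn,lm1}. The doubling formula (Z3), for arbitrary components, is the main
result of \cite{lm2}.

\begin{itemize}
\item[(Z1)] $Z$ takes stacking of tangles to gluing of diagrams. Its degree zero
part is the empty diagram.
\item[(Z2)] Deleting a component of a tangle discards the diagrams with a leg on
that component.
\item[(Z3)] Replacing a component by two oppositely oriented parallel copies
replaces each leg on it by the difference of the corresponding legs on the two
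copies.
\item[(Z4)] On an alternating sum over $n$ crossing changes, $Z$ is the
associated chord diagram, up to sign and terms of degree $>n$.
\item[(Z5)] For zero-framed knots, $Z(K)/Z(U)\in\A(S^1)$ is group-like, has no
term of degree one, and is multiplicative under connected sum. If $Z(K_0)$ and
$Z(K_1)$ agree in degrees $<k$, then $K_0-K_1$ is a torsion element of
$\Z[\K]/J_k$.
\end{itemize}

By (Z5), the formula
$$
z(K):=\sigma\log\big(Z(K)/Z(U)\big)\in\B
$$
defines an additive invariant, all of whose terms are connected graphs with
$v\geq2$. Let $z^g_{<k}$ be its part of grope degree $<k$.

The map $Z^g_{<k}$ of \cite[Sec.~3.1]{ct2} is defined in the same way, except that
the wheeling automorphism of $\B$ is applied to $z$ before truncating. On a
connected graph, wheeling is the identity plus terms obtained by gluing wheels to
legs, and these are connected and have more trivalent vertices. So $Z^g_{<k}$ and
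$z^g_{<k}$ differ by a unipotent automorphism of $\B^g_{<k}\otimes\Q$, and
{\em it suffices to prove Theorem~\ref{main} for $z^g_{<k}$}. (That wheeling is
inessential was observed in \cite{cst}.)

\subsection{Bottom tangles and band moves}

Let $H=\R^2\times[0,\infty)$ and fix a line in its {\em floor} $\partial H$. A
{\em bottom tangle} is a framed oriented tangle $T\subset H$ consisting of arcs,
where each arc $\gamma$ joins the ends of an interval $s_\gamma$ of the line. These
intervals, the {\em bases}, are disjoint. At all endpoints the framing is given by
one fixed vector in the floor, normal to the line. We write $\hat\gamma$ for the
framed knot $\gamma\cup s_\gamma$.

To {\em trivialize} $\gamma$ is to replace it by a zero-framed push-off of
$s_\gamma$, very close to the floor. Call the result $\eps_\gamma T$. On linear
combinations of bottom tangles with the same endpoints, the $\eps_\gamma$ are
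commuting idempotents, and so are the operators
$$
\delta_\gamma:=1-\eps_\gamma .
$$

We say that $\gamma$ {\em bounds} a grope $A\subset H$ if $\partial A=\hat\gamma$,
the grope meets $T$ only in $\gamma$ and the floor only in $s_\gamma$, and its
bottom stage is perpendicular to the floor and to the framing of $\gamma$. For
class $1$ the last condition is void, so every arc bounds a grope of class $1$.

The next definition describes a surface as a disk with bands. It also records the
pieces of the higher stages that lie near the disk.

\begin{definition}
Let $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ be some of the arcs of $T$. Widen
them into narrow bands in the direction of their framings. A {\em joint} for these
arcs consists of a disk $\Delta$ and $2h$ further disks, the {\em fins}, in the
slab $\R^2\times[-1,0]$, such that:
\begin{itemize}
\item $\Delta$ meets the top of the slab in the $4h$ ends of the bands, and the
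bottom in an interval $s$ under the fixed line. All these intervals lie in
$\partial\Delta$.
\item There is one fin for each of the $2h$ arcs. It is bounded by the base of that
arc and by a proper arc of $\Delta$, along which it is normal to $\Delta$. It does
not meet $\Delta$ elsewhere.
\item The fins are disjoint, except that the boundaries of the fins of $\alpha_j$
and $\beta_j$ cross once in $\Delta$.
\item $\Delta$ and the fins miss the vertical rectangles under the bases of the
other arcs of $T$.
\end{itemize}
The union $S$ of $\Delta$ and the bands is an orientable surface of genus $h$. The
cores of the bands, closed up along the fins, form a symplectic basis $a_j,b_j$.
Write $\partial S=\gamma\cup s$, frame $\gamma$ normally to $S$, and choose an
orientation for it. Extend the other arcs vertically through the slab and
translate everything up into $H$. This gives a bottom tangle $\mu(T)$ in which
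$\gamma$ has replaced the $2h$ arcs. For a fixed joint, we call the linear map
$\mu$ a {\em band move} of genus $h$.
\end{definition}

For example, the usual picture of a punctured torus as a disk with two interlaced
bands provides a joint for any two arcs with adjacent bases. One fin lies in front
of the disk and the other behind it.

\begin{lemma}\label{bands}
Let $\mu$ be a band move as above.
\begin{itemize}
\item[(a)] $\mu$ commutes with trivializing any of the other arcs. Moreover, with
$p_j:=\delta_{\alpha_j}\delta_{\beta_j}$,
$$
\delta_\gamma\,\mu(T)=\sum_{j=1}^h\mu\big(p_j(1-p_1)\cdots(1-p_{j-1})\,T\big).
$$
\item[(b)] Suppose the arcs of $T$ bound disjoint gropes, with $A_j$ on $\alpha_j$
and $B_j$ on $\beta_j$. Then the arcs of $\mu(T)$ bound disjoint gropes. The one
on $\gamma$ is $S\cup\bigcup_j(A_j\cup B_j)$, and the others are unchanged.
\item[(c)] Conversely, suppose the arcs of a bottom tangle bound disjoint gropes,
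and the one on $\gamma$ has class $\geq2$. Then, up to isotopy, the tangle and its
gropes arise as in (b) from some band move.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim holds because the joint misses the vertical rectangles. For
the second, let $T'$ be obtained from $T$ by trivializing at least one arc of each
pair $\{\alpha_j,\beta_j\}$. A trivialized arc cuts off a small disk, which
together with its fin is a compressing disk for $S$. Compress $S$ along one such
disk for each $j$. The result is a disk bounded by $\hat\gamma$ and disjoint from
the other arcs, so $\mu(T')=\eps_\gamma\mu(T)$. Since
$1-p_j=\eps_{\alpha_j}+\eps_{\beta_j}-\eps_{\alpha_j}\eps_{\beta_j}$, the element
$\prod_j(1-p_j)T$ is a combination of such tangles $T'$ whose coefficients add up
to $1$. Therefore
$$
\mu\Big(\prod_j(1-p_j)\,T\Big)=\eps_\gamma\,\mu(T).
$$
Subtract this from $\mu(T)$ and expand $1-\prod_j(1-p_j)$ as a telescoping sum.

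(b) Enlarge each $A_j$ and $B_j$ of class $\geq 2$ by its fin, so that it is
attached to $S$ along $a_j$ or $b_j$. Enlarge the other gropes of class $\geq2$ by
their vertical rectangles.

(c) Write the bottom stage on $\gamma$ as a disk $\Delta$ with $2h$ bands. Choose
$\Delta$ to contain $s_\gamma$ and the points $a_j\cap b_j$, and let the cores
$\alpha_j,\beta_j$ of the bands be the parts of $a_j,b_j$ outside $\Delta$. After
an isotopy the bands are narrow. Let $N$ be the union of a thin collar of the floor
and a thin regular neighborhood of $\Delta$. The gropes $A_j$ and $B_j$ meet $N$ in
two fins on opposite sides of $\Delta$. Where $A_j$ or $B_j$ is just a circle, add
a fin on a free side. Since $\Delta$ is a disk meeting the floor in one boundary
interval, $N$ is again a collar. Isotope it to a standard slab, and line up the new
bases on its top. The slab now contains a joint, and above it is the required
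tangle with its gropes.
\end{proof}

Suppose $T$ has just two arcs $\kappa$ and $\gamma$, oriented in the same direction
along the line. Let $\cl(T)$ be the band sum of $\hat\kappa$ and $\hat\gamma$ along
a flat half-annulus joining their bases below the floor. It is obtained by
stacking $T$ on a fixed tangle, and $\cl(\eps_\gamma T)=\hat\kappa$.

\begin{lemma}\label{closure}
Knots $K_0,K_1$ cobound an embedded grope of class $c\geq2$ if and only if
$K_0=\cl(\eps_\gamma T)$ and $K_1=\cl(T)$ for a bottom tangle $T=\kappa\cup\gamma$
in which $\gamma$ bounds a grope of class $c$. If $\kappa$ is given the zero
framing, both closures are zero-framed.
\end{lemma}

\begin{proof}
Given $T$, the union of the grope, the half-annulus and a thin annulus along
$\hat\kappa$ is a grope cobordism. Conversely, in the bottom stage of a grope
cobordism choose a proper arc with both ends on $K_1$ which misses the symplectic
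basis and cuts off an annulus containing $K_0$. Remove a small ball around this
arc. It meets the grope in an unknotted band, which we take as the half-annulus.
What remains of $K_1$ is the tangle $T$. Here $\hat\kappa$ is isotopic to $K_0$
across the annulus, and $\gamma$ bounds the rest of the grope. Finally,
$\hat\gamma$ bounds a surface missing $\hat\kappa$, so its framing and its linking
number with $\hat\kappa$ vanish.
\end{proof}

\section{The grope degree}

\subsection{The rational classification}

Theorem~\ref{main} follows from two propositions, which are proved in the next two
subsections.

\begin{proposition}\label{invariance}
If $K_0$ and $K_1$ are grope cobordant of class $k$, then all terms of
$z(K_1)-z(K_0)$ have grope degree $\geq k$.
\end{proposition}

\begin{proposition}\label{realization}
For every connected graph $D$ with a leg and $v(D)\geq2$, there is a knot
$K_D\in G_{g(D)}$ such that $z(K_D)=\pm D$ plus graphs for which $(v,g)$ is
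lexicographically larger.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V\subset\B$ be the finite dimensional space spanned by the connected graphs
with $2\leq v<k$, and let $\bar z:\K\to V$ be the truncation of $z$. Split
$V=V'\oplus V''$ according to whether $g<k$ or $g\geq k$. Since $v\leq g$, we have
$V'=\B^g_{<k}\otimes\Q$, and $z^g_{<k}$ is the $V'$-component of $\bar z$. By
Proposition~\ref{invariance} it descends to a homomorphism on $\K/G_k$.

Let $D$ run through a basis of $V$ consisting of graphs. By
Proposition~\ref{realization}, the vectors $\bar z(K_D)$ are obtained from this
basis by a triangular matrix with diagonal entries $\pm1$. So they also form a
basis of $V$, which proves surjectivity. If $g(D)\geq k$, then $K_D\in G_k$, so
$\bar z(K_D)\in V''$ by Proposition~\ref{invariance}. There are $\dim V''$ such
vectors, and hence
$$
\bar z(G_k)\ \text{ spans }\ V''.
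$$

For injectivity, let $K$ be a knot with $z^g_{<k}(K)=0$. We must show that $K$ has
finite order in $\K/G_k$. Write connected sum as a product. We have
$\bar z(K)\in V''$, so $\bar z(K)$ is a rational combination of elements of
$\bar z(G_k)$. Clearing denominators and separating signs gives $n\geq1$ and
$L_0,L_1\in G_k$ with
$$
\bar z(K^nL_0)=\bar z(L_1).
$$
The Kontsevich integrals of these two knots then agree in degrees $<k$. By (Z5),
the element $x=K^nL_0-L_1$ of the commutative ring $\Z[\K]/J_k$ satisfies $Nx=0$
for some $N\geq1$. It also satisfies $x^k=0$. Put $M=k!\,N$. Then $N$ divides
$\binom Mi=\frac Mi\binom{M-1}{i-1}$ for $0<i<k$, so
$$
(K^nL_0)^M=(L_1+x)^M=L_1^M\quad\text{in }\ \Z[\K]/J_k .
$$
By Theorem~\ref{GH} the same equation holds in $\K/G_k$, where it says that
$K^{nM}$ is trivial.
\end{proof}

\subsection{Band moves and trivalent vertices}\label{sec:count}

The following lemma is the heart of the proof.

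\begin{lemma}\label{key}
Let $x$ be a linear combination of bottom tangles and $\mu$ a band move.
\begin{itemize}
\item[(a)] If $Z(x)\in F_n$, and $\eps_\alpha x=0$ for one of the arcs $\alpha$
which $\mu$ turns into a band, then $Z(\mu x)\in F_{n+1}$.
\item[(b)] Let $\mu$ have genus one. Suppose $Z(x)=\pm E$ plus terms of higher
Vassiliev degree, where the diagram $E$ has exactly one leg on $\alpha_1$ and one
on $\beta_1$. Then $Z(\mu x)=\pm E'$ plus terms of higher Vassiliev degree, where
$E'$ is obtained by joining these two legs at a new trivalent vertex whose third
edge ends on $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The tangle $\mu(T)$ is obtained by replacing each $\alpha_j$ and $\beta_j$ by two
oppositely oriented copies and stacking the result on a tangle $P$ in the slab.
(A quarter turn of each band about its core lines up the endpoints. We absorb it
into $P$.) The tangle $P$ depends only on the joint. By (Z1) and (Z3),
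$$
Z(\mu x)=Z(P)\circ d\big(Z(x)\big),
$$
where $d$ replaces each leg on an $\alpha_j$ or $\beta_j$ by the difference of its
two lifts.

(a) Write $Z(x)$ as a series of diagrams with $t\geq n$. Since $\eps_\alpha x=0$,
deleting $\alpha$ from $x$ gives zero. By (Z2), the terms without a leg on $\alpha$
add up to zero and may be dropped. Let $D$ be one of the remaining diagrams, and
choose a leg of $D$ on $\alpha$. The terms of $d(D)$ come in pairs of opposite sign
which differ only in the lift of this leg. After gluing on any diagram of $Z(P)$,
both lifts lie on the same arc $\gamma$. By \eqref{slide}, each pair contributes an
element of $F_{n+1}$.

(b) In lowest degree, $Z(P)$ is the empty diagram. Call the two legs $p$ and $q$.
The arc $\gamma$ runs along the two bands alternately. So, up to an overall sign
and the naming of the legs, it meets their lifts in the order $p,q,-p,-q$. The four
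terms of $d(E)$ thus add up to
$$
pq-pq-qp+pq=pq-qp,
$$
where a word records the order of the legs on $\gamma$. By STU this is $\pm E'$.
\end{proof}

To make the induction work, we treat several gropes at once.

\begin{proposition}\label{several}
Suppose that distinct arcs $\gamma_1,\dots,\gamma_r$ of a bottom tangle $T$ bound
disjoint gropes of classes $c_1,\dots,c_r$. Then
$$
Z(\delta_{\gamma_1}\cdots\delta_{\gamma_r}T)\in F_n,\qquad
n=\sum_{i=1}^r(c_i-1).
$$
\end{proposition}

\begin{proof}
We use induction on the total number of surface stages. If there are none, then
$n=0$ and there is nothing to prove. Otherwise we may assume $c_1\geq2$. By
Lemma~\ref{bands}(c) we have $T=\mu(T')$, where $\mu$ creates $\gamma_1$ and the
bottom stage of its grope. Lemma~\ref{bands}(a) gives
$$
\delta_{\gamma_1}\cdots\delta_{\gamma_r}T=\sum_{j=1}^h\mu(x_j),\qquad
x_j=\delta_{\alpha_j}\delta_{\beta_j}\delta_{\gamma_2}\cdots\delta_{\gamma_r}
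(1-p_1)\cdots(1-p_{j-1})\,T' .
$$
Each tangle occurring in $(1-p_1)\cdots(1-p_{j-1})T'$ is obtained from $T'$ by
trivializing some of the $\alpha_i,\beta_i$ with $i<j$. In it, the arcs
$\alpha_j,\beta_j,\gamma_2,\dots,\gamma_r$ still bound their disjoint gropes, and
these have fewer stages in total. Since
$$
\big(c(A_j)-1\big)+\big(c(B_j)-1\big)+\sum_{i=2}^r(c_i-1)\ \geq\ n-1,
$$
induction gives $Z(x_j)\in F_{n-1}$. Moreover $\eps_{\alpha_j}x_j=0$, because
$\eps_{\alpha_j}\delta_{\alpha_j}=0$. By Lemma~\ref{key}(a), $Z(\mu x_j)\in F_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance}]
Choose $T=\kappa\cup\gamma$ as in Lemma~\ref{closure}, with $\kappa$ zero-framed.
Proposition~\ref{several} gives $Z(\delta_\gamma T)\in F_{k-1}$. By (Z1),
$$
Z(K_1)-Z(K_0)=Z\big(\cl(\delta_\gamma T)\big)\in F_{k-1}.
$$
As $F_{k-1}$ is a closed ideal of $\A(S^1)$, this congruence survives division by
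$Z(U)$ and taking logarithms. By Lemma~\ref{pbw} it also survives $\sigma$. So
$z(K_1)-z(K_0)$ consists of connected graphs with $t\geq k-1$, and these have
$g\geq k$ by \eqref{degree}.
\end{proof}

\subsection{Realizing diagrams by gropes}

We cut a graph into a tree, build a grope in the shape of that tree, and restore
the cut edges by clasping the tips of the grope.

\begin{proof}[Proof of Proposition~\ref{realization}]
Write $t=t(D)$ and $g=g(D)=t+1$. Choose a leg of $D$ as the root, and cut
$\ell(D)$ edges at their midpoints to obtain a tree. Besides the root it has $g$
univalent vertices, the {\em tips}. Draw the tree in the plane and number the tips
from left to right.

Let $O$ be the trivial zero-framed bottom tangle with arcs
$\kappa,\eta_1,\dots,\eta_g$, where $\eta_i$ corresponds to the $i$-th tip. Define
a chord diagram $C$ on $O$ as follows. For each cut edge, join the arcs of its two
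tips by a chord. For each leg of $D$ other than the root, join the arc of its tip
to $\kappa$. Each $\eta_i$ then meets exactly one chord $e_i$, and meets it once.

Embed the chords disjointly, with interiors missing the small disks cut off by the
arcs of $O$. For a set $I$ of chords, form $O_I$ by pushing a finger from an
$\eta$-arc along each chord in $I$ and clasping the arc at its other end. Each
clasp can be undone by a crossing change. Trivializing $\eta_i$ either removes the
finger along $e_i$ or frees it to be retracted, so
$\eps_{\eta_i}O_I=O_{I\setminus\{e_i\}}$. Let $O_C$ be the tangle with all the
clasps. Since the $\delta$'s are idempotent,
$$
x:=\delta_{\eta_1}\cdots\delta_{\eta_g}O_C=\sum_I(-1)^{|C|-|I|}\,O_I .
$$
By (Z4), $Z(x)=\pm C$ plus terms of higher Vassiliev degree.

Now go through the trivalent vertices of the tree, from the tips to the root. At
each vertex apply a band move of genus one to the two adjacent arcs belonging to
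its incoming edges, and assign the new arc to the outgoing edge. This produces a
tangle
$$
T=\mu_t\cdots\mu_1(O_C)=\kappa\cup\gamma ,
$$
where we orient $\gamma$ in the same direction as $\kappa$. The $\eta_i$ bound
gropes of class $1$, so by Lemma~\ref{bands}(b) the arc $\gamma$ bounds a grope of
class $g$. Since $\hat\kappa$ is the unknot, Lemma~\ref{closure} shows that
$K_D:=\cl(T)$ lies in $G_g$.

In genus one, the formula of Lemma~\ref{bands}(a) reads
$\delta_\gamma\mu=\mu\,\delta_{\alpha_1}\delta_{\beta_1}$. Applying it at each
vertex gives $\delta_\gamma T=\mu_t\cdots\mu_1(x)$. By Lemma~\ref{key}(b), each
$\mu_i$ adds the corresponding vertex of the tree to the leading diagram. At the
end this diagram is $\pm D$, with its root on $\gamma$ and its other legs on
$\kappa$. Closing up, we get
$$
Z(K_D)-Z(U)=\pm\widetilde D+(\text{terms of higher Vassiliev degree}),
$$
where $\widetilde D$ is $D$ with its legs placed on the circle in some order. So
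$\log(Z(K_D)/Z(U))$ also has leading term $\pm\widetilde D$, and Lemma~\ref{pbw}
and \eqref{degree} give the claim.
\end{proof}

\end{document}
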